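\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Simultaneous popular differences over the integers]{Simultaneous popular differences for monomial configurations over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Chu, Frantzikinakis, and Host says that, for commuting measure-preserving transformations $T_1,\dots,T_k$, a set $A$ of measure $\alpha$, and $\varepsilon>0$, there is a positive integer $d$ with
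\[
\mu\bigl(A\cap T_1^{-d}A\cap T_2^{-d^2}A\cap\dots\cap T_k^{-d^k}A\bigr)\ge\alpha^{k+1}-\varepsilon .
\]
We prove a simultaneous and quantitative form of this theorem. Given any $r$ sets in any $r$ such systems, a single $d\le\exp((r/\varepsilon)^{O_k(1)})$ works for all of them and for all of their subconfigurations. An exponential bound is necessary. It follows that, in any dimension, $(\log N)^{c}$ monomial configurations in subsets of $[N]^D$ of density $(\log N)^{-c}$ have a common popular difference. In particular, $d,2d,\dots,rd$ can be made popular together, which Conlon, Dong, and Hong showed to be impossible for three-term arithmetic progressions in $\FF_p^n$.

We also show that results of this kind do not follow from exponential sum estimates. For every large prime $p$, we construct $Q:\FF_p\to\FF_p$ such that $(y,Q(y))$ satisfies the Weil bound up to a factor $(\log p)^2$, together with a set of density at least $1/8$ containing no configuration $x,x+y,x+Q(y)$ with $y\ne0$.
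\end{abstract}

\maketitle

\section{Introduction}

The polynomial Szemer\'edi theorem of Bergelson and Leibman \cite{BL96} guarantees that a dense subset of $\ZZ^D$ contains configurations
\[
x,\ x+P_1(d)v_1,\ \dots,\ x+P_k(d)v_k
\]
with $d\neq0$, for any $v_i\in\ZZ^D$ and any $P_i\in\ZZ[t]$ vanishing at zero. For some configurations much more is true. One can choose $d$ to be \emph{popular}, in the sense that a set of density $\alpha$ contains the configuration for at least an $\alpha^{k+1}-\varepsilon$ proportion of all $x$, which is essentially what a random set would give. Frantzikinakis and Kra \cite{FK06} proved this in one dimension for linearly independent polynomials. Chu, Frantzikinakis, and Host \cite{CFH11} proved it in every dimension for monomials of distinct degrees. Both proofs are ergodic and give no bounds.

The size of the first popular difference depends strongly on the configuration. For three-term arithmetic progressions, Green \cite{G05} proved a tower-type bound and Fox, Pham, and Zhao \cite{FPZ23} showed that one is needed. In contrast, Peluse, Prendiville, and Shao \cite{PPS24} obtained an exponential bound for $x,\ x+de_1,\ x+d^2e_2$. Shao and Wang \cite{SW25} gave an effective result for polynomials of distinct degrees in one dimension. Most recently, Guo, Miao, and Zhan \cite[Theorem 1.2]{GMZ26} obtained an exponential bound for one monomial configuration in any dimension, with the count stated up to a multiplicative constant.

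One may also ask for a difference that is popular for many configurations at once. Lyall and Magyar \cite{LM11} found such differences for two-point configurations $x,x+P_i(d)$, with a doubly exponential bound. Over $\FF_p$, Conlon, Dong, and Hong \cite{CDH26} used arithmetic regularity to find a difference which is popular for all subconfigurations of one linearly independent pattern. They asked whether tower-type bounds are needed for this. For subsequent work over finite fields, see \cite{Q26,H26,SZ26}. They also showed that simultaneity is not automatic: for three-term progressions in $\FF_p^n$, there may be no $d\ne0$ such that $d$ and $2d$ are both popular.

Our first aim is to show that monomial configurations have a very strong simultaneous property, which holds over the integers, in every dimension, and with only an exponential bound. The sets and the configurations may be unrelated to one another, and their number may grow. By a \emph{system} $(X,\mu,T_1,\dots,T_k)$ we mean a probability space with $k$ commuting invertible measure-preserving transformations. For $\omega\in\{0,1\}^k$, write $|\omega|=\sum_i\omega_i$.

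\begin{theorem}\label{thm:main}
For every $k\ge1$, there is a constant $C$ such that the following holds. Let $0<\varepsilon\le1/2$ and, for $1\le j\le r$, let $A_j$ be a set of measure $\alpha_j$ in a system $(X_j,\mu_j,T_{j,1},\dots,T_{j,k})$. Then there is an integer
\[
1\le d\le\exp\bigl((r/\varepsilon)^C\bigr)
\]
such that, for every $j$ and every $\omega\in\{0,1\}^k$,
\begin{equation}\label{eq:main}
\mu_j\Bigl(A_j\cap\bigcap_{i:\,\omega_i=1}T_{j,i}^{-d^i}A_j\Bigr)\ge\alpha_j^{1+|\omega|}-\varepsilon
\end{equation}
and
\begin{equation}\label{eq:main2}
\mu_j\bigl(A_j\cap T_{j,1}^{-d}T_{j,2}^{-d^2}\cdots T_{j,k}^{-d^k}A_j\bigr)\ge\alpha_j^2-\varepsilon .
\end{equation}
\end{theorem}

The choice of $\omega$ allows any set of distinct exponents, so \eqref{eq:main} contains the theorem of Chu, Frantzikinakis, and Host quoted above. Taking $T_{j,i}=T^{a_{j,i}}$ in \eqref{eq:main2} gives the recurrence theorem of Lyall and Magyar for the polynomials $\sum_ia_{j,i}t^i$, with a singly exponential bound that does not depend on their coefficients. In combinatorial terms, we obtain the following.

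\begin{corollary}\label{cor:box}
For every $k\ge1$, there is a constant $C$ such that the following holds for all $D,r\ge1$, $0<\varepsilon\le1/2$, and $N\ge\exp((r/\varepsilon)^C)$. For $1\le j\le r$, let $A_j\subseteq[N]^D$ have density $\alpha_j$ and let $v_{j,1},\dots,v_{j,k}\in\ZZ^D$ have $\ell^1$-norm at most $\sqrt N$. Then there is an integer $d\ge1$ such that
\[
\EE_{x\in[N]^D}\,1_{A_j}(x)\prod_{i:\,\omega_i=1}1_{A_j}(x+d^iv_{j,i})\ge\alpha_j^{1+|\omega|}-\varepsilon
\]
for every $j$ and every $\omega\in\{0,1\}^k$.
\end{corollary}

For instance, taking $A_j=A$ and $v_{j,i}=j^iv_i$ shows that the popular differences for $x,x+dv_1,\dots,x+d^kv_k$ contain a progression $d,2d,\dots,rd$ whose length is a positive power of $\log N$. Using the even exponents up to $2k$, one can also make $d$ and $d^2$ popular together.

The bound in Theorem~\ref{thm:main} is optimal apart from the value of $C$, already for one set and two points. This is close to a result of Ruzsa on cosine polynomials with square frequencies (see \cite[Section 2]{S10}), and we include a short proof.

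\begin{proposition}\label{prop:lower}
There is $c>0$ such that, for all sufficiently small $\varepsilon>0$, some system $(X,\mu,T)$ contains a set $A$ of measure $1/2$ with $\mu(A\cap T^{-d^2}A)<1/4-\varepsilon$ for all $1\le d\le\exp(c/\varepsilon)$.
\end{proposition}

Our second aim is to identify a limit to such theorems. Peluse's polynomial Szemer\'edi theorem in $\FF_p$ \cite{P19}, on which \cite{CDH26} rests, uses both the Weil bound and the fact that differencing lowers the degree of a polynomial. The second ingredient is unavailable for rational functions, which were considered in \cite{BC17,HL24} and in \cite[Section 5]{CDH26}. For two-point configurations, the Weil bound is all that is needed, and one might hope that the same is true for longer ones. We show that this fails for three points, where square-root cancellation does not guarantee even one configuration.

\begin{theorem}\label{thm:weil}
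For every sufficiently large prime $p$, there are a function $Q:\FF_p\to\FF_p$ with $Q(0)=0$ and a set $A\subseteq\FF_p$ with $|A|\ge p/8$ such that
\[
\max_{(a,b)\ne(0,0)}\Bigl|\EE_{y\in\FF_p}\,e^{2\pi i(ay+bQ(y))/p}\Bigr|=O\bigl(p^{-1/2}(\log p)^2\bigr)
\]
and $A$ contains no configuration $x,\ x+y,\ x+Q(y)$ with $y\ne0$.
\end{theorem}

By Parseval's identity, the exponent $1/2$ cannot be improved for any function $Q$.

Section~\ref{sec:preliminaries} sets out our notation, states the two results that we quote, and proves a version of Weyl's inequality on polynomial Bohr sets. Theorem~\ref{thm:main}, Corollary~\ref{cor:box}, and Proposition~\ref{prop:lower} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:weil} in Section~\ref{sec:weil}. The last section describes what our method leaves open.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notation and conventions}

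We assume that $k\ge2$, as we may by adding an identity transformation. All constants, including those implied by $O(\cdot)$ and $\lesssim$, depend at most on $k$. For real $M\ge1$, let $[M]=\{1,\dots,\lfloor M\rfloor\}$. We write $\EE$ for the average over a finite set, $\TT=\mathbb R/\ZZ$, $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to $\ZZ$. A function is \emph{$1$-bounded} if its absolute value is at most $1$ everywhere.

In a system $(X,\mu,T_1,\dots,T_k)$, we write $T_if=f\circ T_i$ and $T^n=T_1^{n_1}\cdots T_k^{n_k}$ for $n\in\ZZ^k$. For real functions $f_0,\dots,f_k$, set
\[
I(f_0,\dots,f_k)(y):=\int f_0\prod_{i=1}^kT_i^{y^i}f_i\,d\mu .
\]
By the spectral theorem, for each set $A$ of measure $\alpha$, there is a positive measure $\sigma$ on $\TT^k$ of total mass $\alpha$ with
\begin{equation}\label{eq:spectral}
\langle1_A,T^n1_A\rangle=\int e(n\cdot\xi)\,d\sigma(\xi)\qquad\text{and}\qquad\sigma(\{0\})\ge\alpha^2 .
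\end{equation}

We identify $\xi\in\TT^k$ with the \emph{phase} $\xi(y)=\xi_1y+\dots+\xi_ky^k$, and call it a \emph{monomial} if at most one $\xi_i$ is nonzero. For a positive integer $s$, let $\xi^{(s)}$ be the phase $y\mapsto\xi(sy)$. Put
\[
|\xi|_M:=\sum_{i=1}^kM^i\|\xi_i\| .
\]
This is subadditive in $\xi$, and $\|\xi(y)\|\le|\xi|_M$ for $y\in[M]$. Since $\|s^i\xi_i\|\le s^{i-1}\|s\xi_i\|$, we also have
\begin{equation}\label{eq:rescale}
|\xi^{(s)}|_{M/(st)}\le|s\xi|_M/t
\end{equation}
for every real $t\ge1$.

\subsection{Weyl's inequality}

We use Weyl's inequality in the following form (see, for example, \cite[Proposition 4.3]{GT12}).

\begin{lemma}\label{lem:weyl}
There is a constant $C_0\ge1$ such that, if $0<\delta\le1/2$, $M\ge1$, and $|\EE_{y\in[M]}e(\xi(y))|\ge\delta$, then $|b\xi|_M\le\delta^{-C_0}$ for some positive integer $b\le\delta^{-C_0}$.
\end{lemma}

\subsection{An inverse theorem}

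The one deep input to our proof is an inverse theorem of Kosz, Mirek, Peluse, Wan, and Wright \cite{KMPWW}. We quote it in the form given in \cite[Theorem 3.3]{GMZ26}. For positive integers $q$ and $L$, let $\mathcal B_i(q,L)$ be the partition of $\ZZ$ obtained by splitting each interval $(a(qL)^i,(a+1)(qL)^i]$, $a\in\ZZ$, into residue classes modulo $q^i$. Its atoms are progressions of length $L^i$ and common difference $q^i$.

\begin{theorem}\label{thm:inverse}
There is a constant $C_1$ such that the following holds. Let $0<\kappa<1/10$, let $H\ge\kappa^{-C_1}$ be an integer, and let $\phi_0,\dots,\phi_k:\ZZ^k\to\CC$ be $1$-bounded functions with
\[
\Bigl|\EE_{n\in[H]\times\dots\times[H^k]}\,\EE_{y\in[H]}\,\phi_0(n)\prod_{i=1}^k\phi_i(n+y^ie_i)\Bigr|\ge\kappa .
\]
Then there is a positive integer $q\le\kappa^{-C_1}$ such that, for every $i\in[k]$ and every positive integer $L\le\kappa^{C_1}H$,
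\[
\EE_{n_j\in[H^j]\ (j\ne i)}\sum_{n_i\in\ZZ}\bigl|\EE\bigl(\phi_i1_{[2H^i]}\mid\mathcal B_i(q,L)\bigr)(n)\bigr|^2\ge\kappa^{C_1}H^i ,
\]
where the cutoff and the conditional expectation act on the variable $n_i$.
\end{theorem}

\subsection{Polynomial Bohr sets}

We will search for popular differences inside sets of the following type.

\begin{defn}
Let $q$ be a positive integer, let $M\ge1$ and $0<\rho\le1/2$, and let $\theta=(\theta_1,\dots,\theta_n)$ be a tuple of monomials. The \emph{polynomial Bohr set} with these data is
\[
Y(q,M,\theta,\rho):=\bigl\{qy:\ y\in[M]\text{ and }\|\theta_l(y)\|\le\rho\text{ for all }l\bigr\}.
\]
For $m\in\ZZ^n$, we write $m\cdot\theta=\sum_lm_l\theta_l$.
\end{defn}

If $M'\le M/s$, then $Y(qs,M',\theta^{(s)},\rho)\subseteq Y(q,M,\theta,\rho)$. The next lemma says that, after passing to such a subset, Weyl's inequality holds on a Bohr set. Its essential feature is that the bound $(4/\gamma)^{C_0}$ does not depend on the density of the Bohr set. The induction on the rank of the relations among the $\theta_l$ is in the spirit of Schmidt's work on simultaneous approximation \cite{Sch77}, as developed by Green and Tao \cite[Appendix A]{GT09}.

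\begin{lemma}\label{lem:bohr}
Let $0<\rho,\gamma\le1/2$ and let $n,u$ be positive integers. Put $Z=u\lceil1/\rho\rceil$ and assume that
\begin{equation}\label{eq:ucond}
4^u\ge4(2Z+1)^n .
\end{equation}
Then there is $\Delta\le(Z/\gamma)^{O(n^2)}$ with the following property. For every tuple $\theta$ of $n$ monomials and every $M\ge\Delta$, there are a positive integer $s$, a number $M'\in[M/\Delta,M/s]$, and a probability measure $\nu$ on $[M']$ such that
\begin{enumerate}
\item[(i)] the set of $y$ with $\|\theta_l^{(s)}(y)\|\le\rho$ for all $l$ has $\nu$-measure at least $1/2$;
\item[(ii)] if $\zeta\in\TT^k$ and $|\sum_y\nu(y)e(\zeta(y))|\ge\gamma$, then
\[
\bigl|b(\zeta+m\cdot\theta^{(s)})\bigr|_{M'}\le(4/\gamma)^{C_0}
\]
for some $m\in\{-Z,\dots,Z\}^n$ and some positive integer $b\le(4/\gamma)^{C_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that \eqref{eq:ucond} implies $n\le u\le Z$. Let $\mathcal M=\{-2Z,\dots,2Z\}^n$ and put
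\[
\tau=\tfrac1{16}\gamma(2Z+1)^{-n},\qquad Q=2\tau^{-2C_0},\qquad G=(2nZ)^n,\qquad\Delta=(nG^2Q^2/\tau)^n .
\]
We first rescale $\theta$ and $M$ so that, for some subspace $V\subseteq\QQ^n$ spanned by elements of $\mathcal M$,
\begin{align}
|m\cdot\theta|_M&\le\tau&&\text{for all }m\in\mathcal M\cap V,\label{eq:small}\\
|b\,m\cdot\theta|_M&>Q&&\text{for all }m\in\mathcal M\setminus V\text{ and }b\in[Q].\label{eq:minor}
\end{align}
The subspace $V=\{0\}$ satisfies \eqref{eq:small}. Suppose that \eqref{eq:small} holds, but that \eqref{eq:minor} fails for some $m_*$ and $b$. Let $V'=V+\QQ m_*$. Adding $m_*$ to a basis of $V$ chosen from $\mathcal M$ gives a basis $m_1,\dots,m_v\in\mathcal M$ of $V'$ with $|b\,m_a\cdot\theta|_M\le Q$ for every $a$.

Let $c\in[G]$ be the absolute value of a nonzero $v\times v$ minor of this basis. By Cramer's rule, every $m\in\mathcal M\cap V'$ satisfies $cm=\sum_ac_am_a$ for some integers $c_a$ with $|c_a|\le G$. Hence, $|bc\,m\cdot\theta|_M\le nGQ$. Replace $\theta$ by $\theta^{(bc)}$ and $M$ by $M/(bct)$, where $t=nGQ/\tau$. By \eqref{eq:rescale}, condition \eqref{eq:small} now holds for $V'$.

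The dimension can increase at most $n$ times, so we reach \eqref{eq:small} and \eqref{eq:minor} after dividing $M$ by at most $\Delta$. This defines $s$ and $M'$. For the rest of the proof, we write $\theta$ and $M$ for $\theta^{(s)}$ and $M'$.

We now construct $\nu$. For $t\in\TT^n$, let
\[
W(t):=\prod_{l=1}^n\bigl|\EE_{a\in[\lceil1/\rho\rceil]}\,e(at_l)\bigr|^{2u}=\sum_mw_m\,e(m\cdot t).
\]
The coefficients $w_m$ are nonnegative, vanish outside $\{-Z,\dots,Z\}^n$, and sum to $1$. Since $W\ge0$, the largest of them is $w_0$. Therefore,
\[
\Sigma:=\sum_{m\in V}w_m\ge(2Z+1)^{-n}\qquad\text{and}\qquad\tau\le\gamma\Sigma/16 .
\]
Moreover, $W(t)\le4^{-u}$ whenever $\|t_l\|>\rho$ for some $l$.

Write $S(\zeta)=\EE_{y\in[M]}e(\zeta(y))$. For $m\in\mathcal M\cap V$, we have $|S(m\cdot\theta)-1|\le2\pi\tau$ by \eqref{eq:small}. For $m\in\mathcal M\setminus V$, we have $|S(m\cdot\theta)|<\tau$ by \eqref{eq:minor} and Lemma~\ref{lem:weyl}. Thus,
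\begin{equation}\label{eq:mass}
\EE_{y\in[M]}W(\theta(y))\ge\Sigma-2\pi\tau\ge\Sigma/2 .
\end{equation}
Let $\nu(y)$ be proportional to $W(\theta(y))$. The complement of the set in (i) has measure at most $2\cdot4^{-u}/\Sigma\le1/2$, which proves (i).

For (ii), suppose that $m,m'\in\{-Z,\dots,Z\}^n$ satisfy $|S(\zeta+m\cdot\theta)|\ge\tau$ and $|S(\zeta+m'\cdot\theta)|\ge\tau$. Applying Lemma~\ref{lem:weyl} to both gives $b,b'\le\tau^{-C_0}$ with $|bb'(m-m')\cdot\theta|_M\le Q$, so $m-m'\in V$ by \eqref{eq:minor}. All such $m$ therefore lie in a single coset $m_0+\Lambda$ of $\Lambda=V\cap\ZZ^n$. Integrating over the annihilator $\Lambda^\perp\subseteq\TT^n$ with its Haar probability measure, we get
\[
\sum_{m\in m_0+\Lambda}w_m=\int_{\Lambda^\perp}W(t)e(-m_0\cdot t)\,dt\le\int_{\Lambda^\perp}W(t)\,dt=\Sigma .
\]
Together with \eqref{eq:mass}, the hypothesis of (ii) now gives
\[
\frac{\gamma\Sigma}2\le\Bigl|\sum_mw_mS(\zeta+m\cdot\theta)\Bigr|\le\tau+\Sigma\max_{m\in\{-Z,\dots,Z\}^n}|S(\zeta+m\cdot\theta)| .
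\]
The maximum is therefore at least $\gamma/4$, and (ii) follows from Lemma~\ref{lem:weyl}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

As in \cite{CDH26}, we would like to confine $d$ to a Bohr set. Over the integers, this cannot be combined directly with the inverse theorem. The Bohr set is exponentially sparse, so the inverse theorem would have to be applied with exponential precision. It would then detect exponentially many moduli, and we cannot make $d$ divisible by all of them.

Instead, we write $d=d_0y$, where $y$ is only polynomially large. The proof has three parts. First, we show that the inverse theorem, applied in the variable $y$, needs information about only polynomially many two-point correlations. Second, we choose $d_0$ so that all of these correlations behave well. This is a question about spectral measures, and it is the only place where Bohr sets appear. Third, we bound the main term by convexity. The homogeneity of monomials is also used in \cite{PPS24,GMZ26}, where it serves to pass to multiples of a modulus.

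We begin with the first part. As in \cite[Section 3]{CDH26}, we obtain a mean square estimate by applying the counting result to two copies of the configuration.

\begin{lemma}\label{lem:short}
There is a constant $C_2$ such that the following holds. Let $0<\delta\le1/2$, let $H\ge\delta^{-C_2}$ be an integer, and let $f_0,\dots,f_k$ be $1$-bounded real functions on a system. Suppose that, for some $i\in[k]$,
\[
|\langle f_i,T_i^hf_i\rangle|\le1/H\qquad\text{for all }h\in[H].
\]
Then $\EE_{y\in[H]}|I(f_0,\dots,f_k)(y)|^2\le\delta$.
\end{lemma}

\begin{proof}
Put $\kappa=\delta/10$ and $L=\lceil8\kappa^{-2C_1-1}\rceil$. If $C_2$ is large enough, then
\begin{equation}\label{eq:Hlarge}
(qL)^k\le\kappa^{C_1}H/2\qquad\text{for all }q\le\kappa^{-C_1}.
\end{equation}
Let the transformations act diagonally on $X\times X$ and set $F_j=f_j\otimes f_j$. For $z\in X\times X$, define $\phi_j^z(n)=F_j(T^nz)$, and let $\Phi(z)$ be the average in the hypothesis of Theorem~\ref{thm:inverse} for these functions. Since the measure is invariant,
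\[
\int\Phi\,d(\mu\times\mu)=\EE_{y\in[H]}|I(f_0,\dots,f_k)(y)|^2 .
\]
Suppose that this exceeds $\delta$. As $|\Phi|\le1$, we have $|\Phi|\ge\kappa$ on a set of measure at least $\kappa$. By the pigeonhole principle, there is a single $q\le\kappa^{-C_1}$ for which the conclusion of Theorem~\ref{thm:inverse}, with our $i$ and $L$, holds for a set of $z$ of measure at least $\kappa^{C_1+1}$.

The atoms of $\mathcal B_i(q,L)$ that meet $[2H^i]$ without being contained in it all lie in one interval of length $(qL)^i$. By \eqref{eq:Hlarge}, they contribute at most $\kappa^{C_1}H^i/2$. For an atom contained in $[2H^i]$, the squared average of $\phi_i^z$ over the atom has integral
\[
\mathcal V:=\bigl\|\EE_{l\in[L^i]}T_i^{q^il}F_i\bigr\|_{L^2(\mu\times\mu)}^2
\]
with respect to $z$. Integrating over $z$ therefore gives $2H^i\mathcal V\ge\kappa^{2C_1+1}H^i/2$, and so $\mathcal V\ge2/L$.

On the other hand, $\langle F_i,T_i^hF_i\rangle=\langle f_i,T_i^hf_i\rangle^2$ and $(qL)^i\le H$. Expanding the square gives $\mathcal V\le1/L+1/H^2<2/L$, a contradiction.
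\end{proof}

The next proposition is the main new step. It finds a dilation $d_0$ after which each of many correlation sequences is almost constant on a long initial segment.

\begin{proposition}\label{prop:dilate}
There is a constant $C_3$ such that the following holds. Let $K\ge2$ be an integer and let $\sigma_1,\dots,\sigma_K$ be positive Borel measures on $\TT^k$, each of mass at most $1$. Then there are a positive integer $d_0\le\exp(K^{C_3})$ and a closed set $\Gamma\subseteq\TT^k$ containing $0$ such that
\[
\Bigl|\int e(h\xi(d_0))\,d\sigma_j(\xi)-\sigma_j(\Gamma)\Bigr|\le\frac1K\qquad\text{for all }j,h\in[K].
\]
\end{proposition}

\begin{proof}
Put
\[
\eta=\frac1{16K^2},\qquad\gamma=\frac1{16K^4},\qquad P=(4/\gamma)^{C_0},\qquad R=\lfloor KP/\gamma\rfloor,\qquad n_0=1+kR .
\]
Choose an integer $u=K^{O(1)}$ so large that
\begin{equation}\label{eq:uchoice}
(PK)^k(k+2n_0u+P)\le\eta u^2\qquad\text{and}\qquad4^u\ge4(8u^{2R+1}+1)^{n_0}.
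\end{equation}
For a set $Y$ of positive integers, let
\[
\Gamma(Y):=\{\xi\in\TT^k:\ \|\xi(d)\|\le\eta\text{ for all }d\in Y\}.
\]
This closed set contains $0$ and grows as $Y$ shrinks.

We construct a decreasing sequence of polynomial Bohr sets $Y=Y(q,M,\theta,\rho)$. We start from $q=1$, $M=\exp(K^{C_3})$, $\theta=(0)$, and $\rho=1/2$. Each round will either find $d_0$ or increase $\sum_j\sigma_j(\Gamma(Y))$ by at least $\gamma/P$. Since this sum is at most $K$, the process ends within $R+1$ rounds.

An unsuccessful round will add $k$ monomials, divide $\rho$ by $u^2$, and divide $M$ by at most $u^2\Delta$, where $\Delta$ comes from Lemma~\ref{lem:bohr}. Hence, at the start of every round, the number $n$ of monomials is at most $n_0$ and
\[
Z=u\lceil1/\rho\rceil\le2u/\rho\le4u^{2R+1}.
\]
It follows that \eqref{eq:ucond} holds and that $\log\Delta=K^{O(1)}$. If $C_3$ is large enough, we therefore have $M\ge u^2\Delta$ at the start of every round. A round consists of three steps.

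\smallskip
\emph{Step 1: preparing the Bohr set.} Apply Lemma~\ref{lem:bohr} and replace $(q,M,\theta)$ by $(qs,M',\theta^{(s)})$. This replaces $Y$ by a subset. Let $\nu$ be the measure given by the lemma, put $\widehat\nu(\zeta)=\sum_y\nu(y)e(\zeta(y))$, and set $\Gamma=\Gamma(Y)$. Define
\[
E_{j,h}(y):=\int_{\TT^k\setminus\Gamma}e(h\xi(qy))\,d\sigma_j(\xi).
\]
If $qy\in Y$, $\xi\in\Gamma$, and $h\in[K]$, then $|e(h\xi(qy))-1|\le2\pi K\eta\le1/(2K)$. So if some $y$ with $qy\in Y$ satisfies $|E_{j,h}(y)|\le1/(2K)$ for all $j,h\in[K]$, we may take $d_0=qy$ and stop. Since $Y$ is contained in the initial set, $d_0\le\exp(K^{C_3})$.

\smallskip
\emph{Step 2: finding a heavy set of phases.} Suppose that there is no such $y$. By part (i) of Lemma~\ref{lem:bohr} and the pigeonhole principle, there are $j,h\in[K]$ with
\[
2\gamma=\frac1{8K^4}\le\sum_y\nu(y)|E_{j,h}(y)|^2=\iint_{(\TT^k\setminus\Gamma)^2}\widehat\nu\bigl(h(\xi-\xi')^{(q)}\bigr)\,d\sigma_j(\xi)\,d\sigma_j(\xi').
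\]
Since $\sigma_j$ has mass at most $1$ and $|\widehat\nu|\le1$, we can fix $\xi'$ so that $|\widehat\nu(h(\xi-\xi')^{(q)})|\ge\gamma$ for a set of $\xi\notin\Gamma$ of $\sigma_j$-measure at least $\gamma$.

Now apply part (ii) and pigeonhole on $b$. We obtain $b\in[P]$ and a Borel set $\mathcal E$, disjoint from $\Gamma$ and with $\sigma_j(\mathcal E)\ge\gamma/P$, such that every $\xi\in\mathcal E$ has some $m\in\{-Z,\dots,Z\}^n$ for which
\begin{equation}\label{eq:psi}
\psi:=b\bigl(h(\xi-\xi')^{(q)}+m\cdot\theta\bigr)\qquad\text{satisfies}\qquad|\psi|_M\le P .
\end{equation}

\smallskip
\emph{Step 3: the increment.} Let $a=bh\le PK$. Let $\theta'$ consist of $\theta$ together with the $k$ monomials $y\mapsto q^i\xi_i'y^i$, and put
\[
Y':=Y(qa,\ M/u^2,\ \theta',\ \rho/u^2).
\]
By \eqref{eq:uchoice}, $a^k\le u^2$. As each $\theta_l$ is a monomial, $\|\theta_l(ay)\|\le a^k\|\theta_l(y)\|$, and so $Y'\subseteq Y$.

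Let $qay\in Y'$ and $\xi\in\mathcal E$. Multiplying the $i$th coordinate of the identity in \eqref{eq:psi} by $a^{i-1}y^i$ and summing over $i$ gives
\[
\xi(qay)=\sum_{i=1}^ka^i\,q^i\xi_i'y^i-\sum_{i=1}^ka^{i-1}b\,(m\cdot\theta)_i\,y^i+\sum_{i=1}^ka^{i-1}\psi_i\,y^i .
\]
Again because the $\theta_l$ are monomials, $\sum_i\|(m\cdot\theta)_iy^i\|\le Z\sum_l\|\theta_l(y)\|$. Using $Z\rho\le2u$ and \eqref{eq:uchoice}, we conclude that
\[
\|\xi(qay)\|\le a^k\,\frac{k\rho+nZ\rho+P}{u^2}\le\eta .
\]
Thus, $\Gamma(Y')\supseteq\Gamma\cup\mathcal E$, which is the required increment. We continue with $Y'$ in place of $Y$.
\end{proof}

The main term will be handled by a version, for averaging operators, of an inequality of Chu \cite{C11} for conditional expectations.

\begin{lemma}\label{lem:positive}
Let $A$ be a set of measure $\alpha$ in a system $(X,\mu,U_1,\dots,U_k)$, let $L$ be a positive integer, and put $F_i=\EE_{a,b\in[L]}U_i^{a-b}1_A$. Then, for every $\omega\in\{0,1\}^k$,
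\[
\int_A\prod_{i:\,\omega_i=1}F_i\,d\mu\ge\alpha^{1+|\omega|}.
\]
\end{lemma}

\begin{proof}
We may assume that $\alpha>0$. Let $G_i=\EE_{a\in[L]}U_i^a1_A$, so that $F_i=\EE_{b\in[L]}U_i^{-b}G_i$. On $A$, each of the functions $U_i^{-b}G_i$ is at least $1/L$. By the concavity of $\log t$, the invariance of $\mu$, and the convexity of $t\log t$,
\[
\int_A\log F_i\,d\mu\ge\EE_{b\in[L]}\int_A\log(U_i^{-b}G_i)\,d\mu=\int G_i\log G_i\,d\mu\ge\alpha\log\alpha .
\]
Jensen's inequality on $A$ now gives
\[
\int_A\prod_{i:\,\omega_i=1}F_i\,d\mu\ge\alpha\exp\Bigl(\frac1\alpha\sum_{i:\,\omega_i=1}\int_A\log F_i\,d\mu\Bigr)\ge\alpha^{1+|\omega|}.\qedhere
\]
\end{proof}

We can now put the three parts together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set
\[
\delta=\frac{(\varepsilon/2k)^2}{rk2^k},\qquad H=\lceil\delta^{-C_2}\rceil,\qquad L=\lceil2kH^k/\varepsilon\rceil,\qquad K=r(k+H)+8L ,
\]
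so that $K=(r/\varepsilon)^{O(1)}$. For each $j$, take the spectral measure of $A_j$ from \eqref{eq:spectral}. Push it forward by each of the $k$ maps which set all but one coordinate of $\xi$ equal to zero, and by each of the $H$ maps $\xi\mapsto\xi^{(y)}$ with $y\in[H]$. Apply Proposition~\ref{prop:dilate} to these $r(k+H)$ measures, padded with zero measures, to obtain $d_0$ and $\Gamma$. We will take $d=d_0y$ for some $y\in[H]$, so that $d\le H\exp(K^{C_3})\le\exp((r/\varepsilon)^C)$.

Every such $d$ satisfies \eqref{eq:main2}. Indeed, let $\sigma$ be the pushforward of the $j$th spectral measure by $\xi\mapsto\xi^{(y)}$. The left side of \eqref{eq:main2} equals $\int e(\xi(d_0))\,d\sigma$. This is at least $\sigma(\Gamma)-1/K\ge\alpha_j^2-\varepsilon$, because $0\in\Gamma$.

For \eqref{eq:main}, fix $j$ for the moment and omit it from the notation. We work in the system with transformations $U_i=T_i^{d_0^i}$, for which $U_i^{y^i}=T_i^{d^i}$. Decompose $f=1_A$ as
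\[
f=F_i+g_i,\qquad\text{where }F_i=\EE_{a,b\in[L]}U_i^{a-b}f .
\]
Both $F_i$ and $g_i$ are $1$-bounded. Write $I_\omega$ for the operator $I$ of this system with the $i$th function replaced by $1$ whenever $\omega_i=0$. By telescoping, the left side of \eqref{eq:main} equals
\begin{equation}\label{eq:telescope}
I_\omega(f,F_1,\dots,F_k)(y)+\sum_{i:\,\omega_i=1}I_\omega(f,F_1,\dots,F_{i-1},g_i,f,\dots,f)(y).
\end{equation}

\begin{enumerate}
\item[1.] (\emph{The main term.}) For every $y\in[H]$, we have
\[
\|U_i^{y^i}F_i-F_i\|_\infty\le H^k/L\le\varepsilon/(2k).
\]
By Lemma~\ref{lem:positive}, the first term of \eqref{eq:telescope} is therefore at least $\alpha^{1+|\omega|}-\varepsilon/2$.

\item[2.] (\emph{The error terms.}) The sequence $c_i(h)=\langle f,U_i^hf\rangle$ is even and takes values in $[0,1]$. By the choice of $d_0$, there is $\lambda_i\in[0,1]$ with $|c_i(h)-\lambda_i|\le1/K$ whenever $1\le|h|\le K$. For $h\in[H]$,
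\[
\langle g_i,U_i^hg_i\rangle=c_i(h)-2\,\EE_{a,b}\,c_i(h+a-b)+\EE_{a,b,a',b'}\,c_i(h+a-b+a'-b'),
\]
where $a,b,a',b'$ range over $[L]$. The right side does not change if we subtract $\lambda_i$ from $c_i$. All arguments have absolute value at most $H+2L\le K$ and, in each of the two averages, the argument is zero with probability at most $1/L$. Hence,
\[
|\langle g_i,U_i^hg_i\rangle|\le\frac4K+\frac3L\le\frac1H .
\]
By Lemma~\ref{lem:short}, each term of the sum in \eqref{eq:telescope} has mean square at most $\delta$ over $y\in[H]$.
\end{enumerate}

As $j$, $\omega$, and $i$ vary, there are at most $rk2^k$ error terms. The sum of their squares has average at most $(\varepsilon/2k)^2$, so there is $y\in[H]$ for which they all have absolute value at most $\varepsilon/(2k)$. For this $y$, \eqref{eq:telescope} is at least $\alpha_j^{1+|\omega|}-\varepsilon$ for every $j$ and $\omega$.
\end{proof}

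\begin{proof}[Proof of Corollary \ref{cor:box}]
Identify $[N]^D$ with $(\ZZ/N\ZZ)^D$, let $T_{j,i}$ be translation by $v_{j,i}$, and apply Theorem~\ref{thm:main} with $\varepsilon/2$ in place of $\varepsilon$. For each $j$, the proportion of $x\in[N]^D$ for which some $x+d^iv_{j,i}$ lies outside $[N]^D$ is at most $kd^k/\sqrt N$. This is at most $\varepsilon/2$ if the constant in the corollary is large enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $P=(30\varepsilon)^{-2}$. For small $\varepsilon$, there are at least $P/(3\log P)$ primes $p\equiv1\pmod4$ in $[P,2P]$. A point $(p,\xi,x,t)$ of $X$ consists of one such prime $p$, a quadratic nonresidue $\xi\in\FF_p$, an element $x\in\FF_p$, and a vector $t\in[0,1]^{\FF_p}$. We choose $p$ uniformly and then choose $\xi$, $x$, and $t$ uniformly and independently. Let $T$ replace $x$ by $x+\xi$, and let $A$ be the set where $t_x\le(1+\cos(2\pi x/p))/2$. Then $\mu(A)=1/2$.

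Condition on $p$. If $p\mid d$, then $A\cap T^{-d^2}A$ has measure $1/2$. Otherwise, by the evaluation of the quadratic Gauss sum, its measure is
\[
\frac14+\frac18\,\EE_\xi\cos(2\pi\xi d^2/p)=\frac14-\frac1{8(\sqrt p-1)}\le\frac14-2\varepsilon .
\]
The proportion of our primes which divide $d$ is at most $3(\log d)/P$. This is at most $\varepsilon$ when $\log d\le1/(2700\varepsilon)$. For such $d$,
\[
\mu(A\cap T^{-d^2}A)\le\frac14-2\varepsilon(1-\varepsilon)+\frac\varepsilon4<\frac14-\varepsilon.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:weil}}\label{sec:weil}

The construction comes from the multiplicative group of a field of characteristic two. It uses the shift-and-add property of maximal length shift register sequences \cite{Gol67}, a three-term relation of the same kind as the one in Ledrappier's example \cite{L78}. We first transfer this relation to $\FF_p$, and then estimate the exponential sums. Throughout, we identify $\FF_p$ with the integers in $(-p/2,p/2)$.

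\subsection{The construction}

Choose $n=2^\ell-1$ with $p/2<n\le p$. Let $g$ generate $\FF_{2^\ell}^\times$, let $\operatorname{Tr}:\FF_{2^\ell}\to\FF_2$ be the trace, and let $J$ be the set of the $n$ integers in $(-n/2,n/2)$. A nonzero $y\in\FF_p$ is not divisible by $n$, so there is a unique $z(y)\in J$ with
\[
g^{z(y)}=1+g^y .
\]
Choose $t_y\in\FF_p$ uniformly and independently for each $y\ne0$. Set $Q(0)=0$ and
\[
Q(y)=\begin{cases}z(y)&\text{if }t_y\in J,\\ t_y&\text{otherwise.}\end{cases}
\]

The sequence $\operatorname{Tr}(g^x)$ has period $n$ and takes the value $1$ exactly $(n+1)/2$ times in each period. By averaging, there is an interval $\mathcal I$ of $(n+1)/2$ consecutive integers on which it equals $1$ at least half of the time. Let $A$ be the reduction modulo $p$ of $\{x\in\mathcal I:\operatorname{Tr}(g^x)=1\}$. Then $|A|\ge(n+1)/4\ge p/8$.

Suppose that $x,x+y,x+Q(y)\in A$ with $y\ne0$, and let $x_0,x_1,x_2\in\mathcal I$ be their representatives. All differences of elements of $\mathcal I$ lie in $J$, so $x_1-x_0=y$ and $x_2-x_0=Q(y)$ as integers. In particular, $Q(y)\in J$, which forces $Q(y)=z(y)$. Thus, $g^{x_2}=g^{x_0}+g^{x_1}$. Taking traces gives $1=1+1$ in $\FF_2$, a contradiction.

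\subsection{The exponential sums}

If $b=0$ and $a\ne0$, the sum in the theorem vanishes, so let $b\ne0$. Since $\sum_{t\in\FF_p}e(bt/p)=0$, the expected value of $e(bQ(y)/p)$ for $y\ne0$ is
\begin{equation}\label{eq:expected}
\frac np\Bigl(e(bz(y)/p)-\EE_{t\in J}\,e(bt/p)\Bigr).
\end{equation}

Consider a linear phase restricted to an interval of at most $n$ integers, regarded as a function on $\ZZ/n\ZZ$. Summing geometric series shows that its Fourier coefficients have $\ell^1$-norm $O(\log n)$. We apply this first to $t\mapsto e(bt/p)$ on $J$. Let $\chi$ be the multiplicative character with $\chi(g)=e(1/n)$, and let all its powers vanish at $0$. The constant Fourier coefficient cancels in \eqref{eq:expected}, which therefore equals
\[
\sum_{v=1}^{n-1}c_v\,\chi^v(1+g^y),\qquad\text{where }\sum_v|c_v|\lesssim\log p .
\]
We apply the same fact to $y\mapsto e(ay/p)$, separately on the positive and the negative values of $y$. It follows that the expected value of $\sum_{y\ne0}e((ay+bQ(y))/p)$ has absolute value
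\[
\lesssim(\log p)^2\max_{0\le w<n,\ 0<v<n}\Bigl|\sum_{s\in\FF_{2^\ell}}\chi^w(s)\chi^v(1+s)\Bigr|\lesssim\sqrt p\,(\log p)^2 ,
\]
since these Jacobi sums have absolute value at most $2^{\ell/2}$ (see \cite[Chapter 5]{LN97}).

The terms of our sum are independent and bounded. By Hoeffding's inequality, the sum is within $O(\sqrt{p\log p})$ of its expected value except with probability at most $p^{-3}$. A union bound over the pairs $(a,b)$ shows that some choice of the $t_y$ works for all of them. The term $y=0$ contributes $1$, so this proves Theorem~\ref{thm:weil}. \qed

\section{Concluding remarks}

\subsection*{General polynomials}

We have not proved Theorem~\ref{thm:main} for all linearly independent families, which is the generality of \cite{CDH26,FK06}. Proposition~\ref{prop:dilate} already allows arbitrary polynomial phases. The difficulty is that, for general $P_i$, the substitution $d=d_0y$ changes the configuration, so Theorem~\ref{thm:inverse} no longer applies. It would be very interesting to know whether an exponential bound holds for $x,x+d^2,x+2d^2+d$. Some independence is certainly needed. By an example of Bergelson, Host, and Kra \cite{BHK05}, the analogue of \eqref{eq:main} with a repeated exponent can fail for every $d$.

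\subsection*{Quantitative bounds}

For two-point configurations, Proposition~\ref{prop:lower} shows that the exponent $C$ is at least $1$. Our value of $C$ is inherited from Theorem~\ref{thm:inverse}, and we do not know whether it must grow with $k$. The proof of Proposition~\ref{prop:lower} uses many different primes, so it has no counterpart in $\FF_p$. Our method does not decide whether the theorem of Conlon, Dong, and Hong holds as soon as $p$ exceeds a power of $1/\varepsilon$.

\subsection*{Rational functions}

Theorem~\ref{thm:weil} shows that any proof of a Szemer\'edi theorem for rational functions over $\FF_p$ must use more than the Weil bound for their linear combinations. In our example, the obstruction is a second field structure whose multiplication agrees locally with addition in $\FF_p$. We do not know whether every obstruction is of this kind.

\end{document}
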